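# Strong stationary duality without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorek and Szekli constructed a finite strong stationary dual, later observed to be sharp, under two Möbius monotonicity hypotheses. We replace these hypotheses by a necessary and sufficient condition for a finite sharp dual to exist. The condition holds for every reversible chain and every initial law. We also show that every reversible chain on $M$ states has a dual that is sharp up to $\varepsilon$ and has $O_\varepsilon(M)$ states, whatever its spectral gap, stationary law and initial law. Lower bounds show that the dual cannot in general stay on the original state space, and that the linear bound fails without reversibility.

## 1. Setting and previous results

Let $P$ be an irreducible aperiodic transition matrix on a set $E$ of $M\ge2$ states, with stationary law $\pi$ and initial law $\nu$. Let $K(x,y)=\pi(y)P(y,x)/\pi(x)$ be the time reversal. Put
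$$g=\nu/\pi,\qquad g_n=K^ng=\nu P^n/\pi,\qquad m_n=\min_x g_n(x),\qquad w_n=g_n-m_n .$$
Then $m_n\uparrow1$. The *separation* is $s(n)=1-m_n=\pi(w_n)$.

A *(strong stationary) dual* of $(\nu,P)$ is a Markov chain $X^*\sim(\nu^*,P^*)$ on a set $S\cup\{\infty\}$, absorbed at $\infty$ at an almost surely finite time $T$, together with a stochastic matrix $\Lambda$ such that
$$\Lambda(\infty,\cdot)=\pi,\qquad \nu=\nu^*\Lambda,\qquad \Lambda P=P^*\Lambda .$$
We always delete states that $X^*$ cannot visit. Diaconis and Fill [2] showed that $T$ can be realized as a strong stationary time, so $s(n)\le\mathbb P(T>n)$ for all $n$. The dual is *sharp* if equality always holds.

We call a dual a *ladder* if $S=\{0,\dots,N-1\}$, it starts in $\{0,\infty\}$, and from $i$ it can move only to $i$, $i+1$ or $\infty$.

The theorem we improve is the following.

**Theorem (Lorek–Szekli [8]).** *Let $E$ be a poset with a greatest element and zeta matrix $\mathbf C$. Suppose that*

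*(i) $g$ is Möbius monotone, that is, $\mathbf C^{-1}g\ge0$;*

*(ii) $K$ is Möbius monotone, that is, $\mathbf C^{-1}K\mathbf C\ge0$.*

*Then there is a dual on $E$ with $\Lambda(x,\cdot)=\pi(\,\cdot\mid\{y:y\preceq x\})$.*

The best related results known to me are these.

* Lorek [7] observed that this dual is sharp and that (ii) is necessary for this particular link. He also showed that Möbius monotonicity characterizes the existence of a Siegmund dual [6].
* Diaconis and Fill [2] showed that a sharp dual always exists if infinitely many states are allowed. They also gave finite set-valued constructions, in particular for stochastically monotone reversals. Huillet and Martínez [4] derive an intertwining from any given nonnegative duality relation.
* Fill [3] constructed pure-birth duals from spectral polynomials; see also Miclo [10]. Fill obtains the law of the fastest strong stationary time when one fixed state minimizes $g_n$ for every $n$ [3, §5].
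* For every reversible chain with nonnegative eigenvalues $\lambda_j$, Jerison [5] obtains a strong stationary time that is a sum of $M-1$ geometric variables with means $1/(1-\lambda_j)$. This can be far from sharp. For the lazy walk on $\{0,1\}^d$ it is at least $2^d-1$, while separation is small after $O(d\log d)$ steps.

These results give finite sharp duals only under additional structural hypotheses. None determines when one exists, or gives a nearly sharp dual of controlled size for a general reversible chain.

## 2. New results

Call a real sequence *regular* if it is eventually zero, or equals $p(n)\rho^n+O(\sigma^n)$ for a nonzero polynomial $p$ and some $\rho>\sigma>0$. A regular sequence is eventually zero, eventually positive or eventually negative.

**Theorem 1 (finite sharp duals).**

1. *The pair $(\nu,P)$ has a finite sharp dual if and only if the following holds.*

   **(R)** *There is $d\ge1$ such that $n\mapsto w_{dn+r}(x)$ is regular for all $x\in E$ and $0\le r<d$.*

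2. *A finite sharp dual exists for every $\nu$ if and only if every nonzero eigenvalue of $P$ is a positive multiple of a root of unity. In particular, every reversible chain has a finite sharp dual from every initial law.*

3. *If all eigenvalues of $P$ are real and nonnegative, then for every $\nu$ there is a finite sharp ladder dual.*

Condition (R) involves no order on $E$. It depends only on the leading terms in the spectral expansions of the differences $g_n(x)-g_n(y)$. By part 1 it is implied by (i) and (ii), and it cannot be weakened.

**Theorem 2 (nearly sharp duals of linear size).** *There is an absolute constant $C$ with the following property. For every reversible $P$, every $\nu$ and every $0<\varepsilon\le1$, there is a dual with at most*
$$C\varepsilon^{-3}\big(M+\log(1/\varepsilon)\big)$$
*states such that, for all $n\ge0$,*
$$\mathbb P\big(T>(1+\varepsilon)n\big)-\varepsilon\ \le\ s(n)\ \le\ \mathbb P(T>n).$$
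*If the eigenvalues of $P$ are nonnegative, the dual can be taken to be a ladder.*

Linear dependence on $M$ is optimal. The row space of $\Lambda$ contains every $\nu P^n$, and these vectors span $\mathbb R^E$ for a birth–death chain started at an endpoint.

Unlike the Lorek–Szekli dual, our duals need not live on $E$. The next theorem shows that this is unavoidable. Let $G(m)$ be the largest order of a permutation of $m$ points. By Landau's classical theorem, $\log G(m)\sim\sqrt{m\log m}$.

**Theorem 3 (lower bounds).**

*(a) For every integer $L\ge4$ there are a lazy three-state birth–death chain, which therefore satisfies (ii), and a law $\nu$ with the following properties. Every sharp dual has more than $L/6$ states. Moreover $s(L)\le2/L$, but every dual with at most three states has $\mathbb P(T\le n)\le4n/L^2$ for all $n$.*

*(b) For every $M\ge3$ there is a chain on an $M$-element poset with least and greatest elements such that (i) holds, $K$ is stochastically monotone, and every sharp dual has at least $G(M-2)$ states.*

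*(c) For all integers $M,L\ge2$ there are a chain on $M$ states, a law $\nu$ and a time $n_0$ with $s(n_0)\le1/L$, such that every dual with $\mathbb P(T\le Ln_0)\ge1/2$ has at least $G(M)$ states.*

Thus, without (i), every dual on $E$ can be too slow by an arbitrary factor. If (ii) is replaced by stochastic monotonicity, a sharp dual can need superpolynomially many states. Without reversibility, Theorem 2 fails even with any polynomial in place of $M$.

**The motivating example of [8].** The availability process of an unreliable network moves on sets of broken servers. For $D\subsetneq D'$, it jumps from $D$ to $D'$ at rate $\psi(D')/\psi(D)$ and back at rate $\phi(D')/\phi(D)$. It is reversible with $\pi\propto\psi/\phi$, so a lazy uniformization has nonnegative spectrum. Theorem 1 therefore gives a finite sharp dual with no downward transitions for all positive $\psi,\phi$ and all initial laws. In [8], such duals were obtained only for special rates.

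## 3. Duals as finite families of functions

The following dictionary is standard; compare [2, 4]. We identify constants with constant functions.

**Lemma 4.** *(a) Given a finite dual, let $\alpha$ and $Q$ be the restrictions of $\nu^*$ and $P^*$ to $S$, and put $h_i=\Lambda(i,\cdot)/\pi$. Then*
$$Kh_i=\sum_{j\in S}Q_{ij}h_j+P^*(i,\infty),\qquad g_n=\sum_{i\in S}(\alpha Q^n)_ih_i+\mathbb P(T\le n).$$
*In particular, a sharp dual satisfies*
$$w_n=\sum_{i\in S}(\alpha Q^n)_ih_i\qquad(n\ge0).\tag{1}$$

*(b) Conversely, let $h_1,\dots,h_N$ be nonnegative functions such that*
$$Kh_i=\sum_jB_{ij}h_j+b_i,\qquad g=\sum_ia_ih_i+a_\infty,$$
*with all coefficients nonnegative. Suppose $t_n:=\sum_i(aB^n)_i\,\pi(h_i)\to0$. Then there is a dual with at most $N+1$ states and $\mathbb P(T>n)=t_n$. It moves from $i$ to $j\in S$ only if $B_{ij}>0$.*

*Proof.* For (a), divide $\Lambda P=P^*\Lambda$ and $\nu P^n=\nu^*(P^*)^n\Lambda$ by $\pi$.

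For (b), if $h_i=0$ then $B_{ij}=0$ whenever $h_j\ne0$. So we may delete the zero functions without changing the equations or $t_n$. With $H_i=\pi(h_i)>0$, set
$$\Lambda(i,x)=\frac{\pi(x)h_i(x)}{H_i},\qquad P^*(i,j)=\frac{B_{ij}H_j}{H_i},\qquad P^*(i,\infty)=\frac{b_i}{H_i},$$
and $\nu^*(i)=a_iH_i$, $\nu^*(\infty)=a_\infty$. Integrating the hypotheses against $\pi$ shows that $P^*$ and $\nu^*$ are stochastic. The hypotheses themselves are then the duality relations. Finally, $\mathbb P(X_n^*=i)=(aB^n)_iH_i$. ∎

The Lorek–Szekli theorem is the case of (b) in which the $h_i$ are the indicators of the proper principal ideals.

We will repeatedly use
$$g=w_0+m_0,\qquad Kw_n=w_{n+1}+(m_{n+1}-m_n).\tag{2}$$

## 4. Proof of Theorem 1

Lemma 5 and the necessity argument adapt ideas from the theory of positive rational sequences and positive realization, due to Berstel, Soittola and others; see [1, 11]. We prove what we need.

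**Lemma 5.** *Let $A$ be a linear map of a finite-dimensional real space $V$, let $v\in V$, and let $\ell$ be a linear functional. Suppose that $\ell(A^nv)$ is nonnegative and regular. Then there is a finitely generated convex cone $\mathcal C$ such that $A\mathcal C\subseteq\mathcal C$, $\ell\ge0$ on $\mathcal C$, and $A^nv\in\mathcal C$ for all large $n$.*

*Proof.* If the sequence vanishes for $n\ge N$, take $\mathcal C=\operatorname{span}\{A^nv:n\ge N\}$.

Otherwise the sequence is $p(n)\rho^n+O(\sigma^n)$, where $p$ has positive leading coefficient. Split $V=V_0\oplus V_1\oplus V_2$ into invariant subspaces belonging, respectively, to the eigenvalue $\rho$, to the eigenvalues of modulus less than $\rho$, and to all others. Write $v=v_0+v_1+v_2$ accordingly. Increase $\sigma<\rho$ so that it exceeds the spectral radius of $A$ on $V_1$.

The sequence
$$\big(\ell(A^nv_0)-p(n)\rho^n\big)+\ell(A^nv_2)$$
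is $O(\sigma^n)$, and it has the form $\sum_{|\lambda|\ge\rho}q_\lambda(n)\lambda^n$ with polynomials $q_\lambda$. All $q_\lambda$ vanish, since otherwise a suitable polynomial in the shift operator would turn the sequence into $c\lambda^n$ with $c\neq0$. Hence $\ell(A^nv_0)=p(n)\rho^n$, and $\ell$ vanishes on the invariant subspace $W=\operatorname{span}\{A^nv_2:n\ge0\}$.

Choose a polytope $Z_0\subset V_1$ containing $v_1$ and a neighbourhood of $0$ in $V_1$. Since $(A/\sigma)^nZ_0\subseteq Z_0$ for large $n$, the set
$$Z=\operatorname{conv}\bigcup_{n\ge0}(A/\sigma)^nZ_0$$
is a polytope, and $AZ\subseteq\sigma Z$.

Put $e_j=(A-\rho)^jA^Nv_0$. Only finitely many $e_j$ are nonzero, and
$$\ell(e_j)=\rho^{N+j}(\nabla^jp)(N),\qquad\text{where }\nabla p(n)=p(n+1)-p(n).$$
For large $N$, all these numbers are nonnegative and $\ell\ge0$ on $e_0+\sigma^NZ$.

Let $\mathcal C$ be the cone generated by $e_0+\sigma^NZ$, the $e_j$ with $j\ge1$, and $W$. It contains $A^Nv$, and $\ell\ge0$ on it. It is invariant because
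$$Ae_j=\rho e_j+e_{j+1},\qquad A(e_0+\sigma^Nz)=\rho\big(e_0+\sigma^NAz/\rho\big)+e_1,$$
and $Az/\rho\in Z$ for $z\in Z$. ∎

### Part 1: necessity

Take a finite sharp dual and put $d=|S|!$. The period of every irreducible class of $Q$ divides $d$. So each diagonal block in the Frobenius normal form of $Q^d$ is primitive or is a $1\times1$ zero block.

Fix $r$ and $x$. By (1),
$$w_{dn+r}(x)=\sum_i\big(\alpha Q^r(Q^d)^n\big)_ih_i(x).$$
Delete all indices that lie on no $Q^d$-path from the support of $\alpha Q^r$ to $\{i:h_i(x)>0\}$. This removes whole blocks and leaves the sequence unchanged.

If no primitive block remains, the sequence is eventually zero. Otherwise let $\rho$ be the largest Perron root of a remaining block. It is the only remaining eigenvalue of modulus $\rho$, so the sequence is $p(n)\rho^n+O(\sigma^n)$ with $\sigma<\rho$. Paths through a block with Perron root $\rho$ contribute at least $c\rho^n$ for large $n$, with $c>0$. Hence $p\ne0$, and (R) holds.

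### Part 1: sufficiency

Assume (R). Every $w_n$ has a zero, and a regular sequence with infinitely many zeros is eventually zero. So there are states $x_r$, indexed modulo $d$, and a multiple $n_0$ of $d$ such that
$$w_n(x_n)=0\qquad(n\ge n_0).\tag{3}$$
Define linear maps on $\mathbb R^E$ by
$$A_rf=Kf-(Kf)(x_{r+1}),\qquad \Gamma_0=I,\qquad \Gamma_r=A_{r-1}\cdots A_0,\qquad A=\Gamma_d .$$
By (2) and (3), $w_{n+1}=A_nw_n$ for $n\ge n_0$. Therefore
$$(\Gamma_rA^nw_{n_0})(x)=w_{n_0+dn+r}(x),$$
which is a nonnegative regular sequence in $n$.

Apply Lemma 5 to each functional $f\mapsto(\Gamma_rf)(x)$, for $0\le r<d$ and $x\in E$, and intersect the resulting cones. By the Minkowski–Weyl theorem, the intersection has finitely many generators $f_1,\dots,f_q$. Every $\Gamma_rf_i$ with $r<d$ is a nonnegative function. Every $Af_i$ is a nonnegative combination of the $f_j$, and so is $w_N$ for some multiple $N>n_0$ of $d$.

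Apply Lemma 4(b) to the family
$$w_0,\dots,w_{N-1},\qquad \Gamma_rf_i\quad(0\le r<d,\ 1\le i\le q).$$
The required equations are (2) and
$$K\Gamma_rf_i=\Gamma_{r+1}f_i+(K\Gamma_rf_i)(x_{r+1}),$$
with $w_N$ and $\Gamma_df_i=Af_i$ expanded in the $f_j$. The constant in the last equation is nonnegative because $\Gamma_rf_i\ge0$.

We claim that $\sum_i(aB^n)_ih_i=w_n$ for all $n$. For $n\le N$ this is immediate. For $n\ge N$, the sum involves only functions $\Gamma_rf_i$ with $r\equiv n\pmod d$, and one step replaces the sum by its image under $A_r$. The claim follows by induction. Thus $t_n=\pi(w_n)=s(n)$, and the dual is sharp.

### Part 2

The matrices $K$ and $P$ have the same spectrum. Suppose first that the spectral condition holds. Choose $d$ with $\lambda^d\ge0$ for every eigenvalue $\lambda$.

For large $n$, each difference $g_{dn+r}(x)-g_{dn+r}(y)$ is a finite sum $\sum_{\rho>0}p_\rho(n)\rho^n$. It is therefore regular and has eventually constant sign. So for each $r$, a single state minimizes $g_{dn+r}$ for all large $n$, and (R) follows.

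Conversely, suppose $Kf=\lambda f$, where $f\ne0$, $\lambda\neq0$, and $\zeta=\lambda/|\lambda|$ is not a root of unity. Then $\pi(f)=0$. After scaling $f$, the function $g=1+\operatorname{Re}f$ is a probability density with respect to $\pi$.

If (R) held for this initial law, (3) would give
$$\operatorname{Re}\big(\zeta^{dn}(f(y)-f(x_0))\big)\ge0$$
for all $y$ and all large $n$. The numbers $\zeta^{dn}$ are dense in the unit circle, so $f$ is constant. Since $\pi(f)=0$, this forces $f=0$, a contradiction.

### Part 3

Let $0\le\lambda_1\le\dots\le\lambda_{M-1}<1$ be the non-unit eigenvalues, with multiplicity. By the proof of part 2 with $d=1$, some state $x_*$ has $w_n(x_*)=0$ for all large $n$.

On $\{f:f(x_*)=0\}$ define $Af=Kf-(Kf)(x_*)$. This is the action of $K$ modulo constants, so its characteristic polynomial is $\prod_{j<M}(z-\lambda_j)$. Put
$$h_j=(A-\lambda_1)\cdots(A-\lambda_j)\,w_N\qquad(0\le j\le M-1).$$
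Then $h_0=w_N$, and $h_{M-1}=0$ by Cayley–Hamilton.

We claim that all $h_j\ge0$ when $N$ is large. Fix $x$. For large $N$ we have $w_N(x)=\sum_{\rho>0}p_\rho(N)\rho^N$, where $\deg p_\rho$ is less than the multiplicity of $\rho$. A factor $A-\lambda$ acts on this sequence as the shift minus $\lambda$.

If the sum is zero, there is nothing to prove. Otherwise let $\rho$ be the largest root present. Its polynomial has positive leading coefficient, because $w_N\ge0$.

* Factors with $\lambda<\rho$ keep this coefficient positive. Once they have all been applied, only the $\rho$-term remains.
* Each factor with $\lambda=\rho$ replaces the polynomial $p$ by $\rho\nabla p$, which is zero or has positive leading coefficient. Once they have all been applied, the sequence is zero.

So at every stage the sequence is eventually nonnegative, which proves the claim.

We now have
$$Kh_j=\lambda_{j+1}h_j+h_{j+1}+(Kh_j)(x_*).$$
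Lemma 4(b), applied to $w_0,\dots,w_{N-1},h_0,\dots,h_{M-2}$, gives a ladder. As in part 1, $\sum_i(aB^n)_ih_i=w_n$ for all $n$, so the ladder is sharp. ∎

**Example.** On $\mathbb Z_3$, let $P(x,x)=3/4$ and $P(x,x+1)=1/4$. The eigenvalue $\lambda=(5+i\sqrt3)/8$ satisfies $\lambda/\bar\lambda+\bar\lambda/\lambda=11/7$, which is not an algebraic integer. So $\lambda/|\lambda|$ is not a root of unity. Every real function of mean zero is the real part of a $\lambda$-eigenfunction. By the proof of part 2, this chain has no finite sharp dual from any $\nu\ne\pi$.

## 5. Proof of Theorem 2

Here $K=P$. Until the final step, assume that the eigenvalues satisfy $0\le\lambda_1\le\dots\le\lambda_{M-1}<\lambda_M=1$.

The spectral duals of [3, 5, 10] use the factors $(P-\lambda_j)/(1-\lambda_j)$. We insert additional factors $(P-\tau)/(1-\tau)$, chosen so that $O_\varepsilon(M)$ of them replace an arbitrarily long run of the chain.

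### Two positivity lemmas

We use the following published result.

**Theorem (Micchelli–Willoughby [9, Theorem 3.2]).** *If a real symmetric matrix $A$ has nonnegative entries and eigenvalues $\lambda_1\le\dots\le\lambda_M$, then each product $(A-\lambda_1)\cdots(A-\lambda_k)$ has nonnegative entries.*

A reversible $P$ is conjugate to such a matrix by a positive diagonal matrix. Hence $\Phi_k:=\prod_{j\le k}(P-\lambda_j)\ge0$ entrywise, where $\Phi_0=I$.

Let $0\le a<M$, and let $\varphi$ be smooth near $[\lambda_{a+1},1]$. Write $\Phi_a\varphi(P)$ for $\Phi_a\psi(P)$, where $\psi$ is the Hermite interpolant of $\varphi$ at $\lambda_{a+1},\dots,\lambda_M$. This matrix annihilates the eigenvectors with eigenvalues $\lambda_1,\dots,\lambda_a$. It multiplies any other eigenvector, with eigenvalue $\lambda$, by $\varphi(\lambda)\prod_{j\le a}(\lambda-\lambda_j)$. Since $P$ is diagonalizable, the notation has its usual meaning when $\varphi$ is a polynomial.

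**Lemma 6.** *If $\varphi^{(j)}\ge0$ on $[\lambda_{a+1},1]$ for $0\le j<M$, then $\Phi_a\varphi(P)\ge0$ entrywise.*

*Proof.* Newton's interpolation formula gives
$$\Phi_a\varphi(P)=\sum_{j=0}^{M-a-1}\varphi[\lambda_{a+1},\dots,\lambda_{a+j+1}]\,\Phi_{a+j}.$$
Each divided difference equals $\varphi^{(j)}(z)/j!$ for some $z\in[\lambda_{a+1},1]$. ∎

By Leibniz's rule, the hypothesis of Lemma 6 is preserved under products. The next lemma is the key estimate, because the lower bound on $R$ does not depend on $\Delta$.

**Lemma 7.** *Let $0<\eta<1$, let $\Delta>R\ge8M/\eta^2$ be integers, and put $\tau=1-(1-\eta)R/\Delta$. Then $\varphi(z)=(z-\tau)^Rz^{-\Delta}$ satisfies $\varphi^{(j)}\ge0$ on $[\tau,1]$ for $0\le j\le M$.*

*Proof.* By continuity we may fix $z\in(\tau,1]$. Put
$$\beta=1-\tau/z,\qquad \gamma=\beta\Delta,\qquad D=R-\gamma .$$
Then $0<\beta\le1-\tau<1$, so $\eta R\le D\le R$. Consider
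$$F(t)=\frac{\varphi(z+(z-\tau)t)}{\varphi(z)}=(1+t)^R(1+\beta t)^{-\Delta}.$$
The number $d_j=F^{(j)}(0)$ has the same sign as $\varphi^{(j)}(z)$. We have
$$(1+t)(1+\beta t)F'(t)=\big(D+(R\beta-\gamma)t\big)F(t).$$
Differentiating $j$ times at $0$ gives $d_0=1$, $d_1=D$, and
$$d_{j+1}=\big(D-(1+\beta)j\big)d_j-j\big(\gamma-\beta(R-j+1)\big)d_{j-1}.$$

Suppose $1\le j<M$ and $d_j\ge(D/2)d_{j-1}>0$. Since $\gamma-\beta(R-j+1)\le R$, we get
$$d_{j+1}\ge\Big(D-2M-\frac{2MR}{D}\Big)d_j\ge\Big(D-\frac{4MR}D\Big)d_j\ge\frac D2\,d_j .$$
The last step uses $D^2\ge\eta^2R^2\ge8MR$. Induction completes the proof. ∎

### A ladder for prescribed times

**Proposition 8.** *Let $0=n_0<n_1<\dots<n_q$ be integers, let $0<\varepsilon\le1$, and let $0<\delta<1$. Put*
$$\eta=\varepsilon/5,\qquad R=\big\lceil\eta^{-2}\max\{8M,\log(1/\delta)\}\big\rceil .$$
*There is a ladder dual with at most $M+qR$ states such that*
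$$\mathbb P\big(T>(1+\varepsilon)n_i\big)\le s(n_i)+\delta\qquad(0\le i\le q).$$

*Proof.* **Step 1: holding probabilities.** We build a list $\theta_1,\dots,\theta_J\in[0,1)$ in blocks. For $i=1,\dots,q$, put $\Delta_i=n_i-n_{i-1}$.

* If $\Delta_i\le R$, block $i$ is *short*. It consists of $\Delta_i$ zeros.
* If $\Delta_i>R$, block $i$ is *long*. Put $\tau_i=1-(1-\eta)R/\Delta_i$. First list, in increasing order and with multiplicity, the eigenvalues $\lambda_j<\tau_i$ not yet used. Then list $R$ copies of $\tau_i$.

The zeros of short blocks and the copies of $\tau_i$ do not count as uses of eigenvalues. A final block lists the unused members of $\lambda_1,\dots,\lambda_{M-1}$ in increasing order. Thus $J\le M-1+qR$.

Let $k_i$ be the position at which block $i$ ends, with $k_0=0$. Define
$$U_k=\prod_{j\le k}\frac{P-\theta_j}{1-\theta_j},\qquad f_k=U_kg .$$
The matrix $U_J$ fixes constants and annihilates all other eigenspaces, so $f_J=1$.

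**Step 2: comparison with the chain.** We claim that
$$f_k\ge m_{n_i}\qquad\text{whenever }k\ge k_i.\tag{4}$$

Suppose that $a$ eigenvalues have been used in the first $k$ positions. Then $U_k$ is a positive multiple of $\Phi_a\varphi(P)$, where $\varphi$ is the product of the factors $z-\theta$ over the other positions. By construction, every such $\theta$ is at most $\lambda_{a+1}$.

Write $\varphi(z)=z^{n_i}\tilde\varphi(z)$ by dividing the contribution of each block $l\le i$ by $z^{\Delta_l}$. The short blocks among these cancel completely. So $\tilde\varphi$ is a product of functions $(z-\tau_l)^Rz^{-\Delta_l}$ with $\tau_l\le\lambda_{a+1}$, and of linear factors $z-\theta$ with $\theta\le\lambda_{a+1}$.

By Lemmas 6 and 7, $\Phi_a\tilde\varphi(P)\ge0$. Comparing actions on eigenvectors gives $U_k=FP^{n_i}$ with $F\ge0$. Both $U_k$ and $P^{n_i}$ fix constants, so $F$ is stochastic. Hence $f_k=Fg_{n_i}\ge m_{n_i}$, which proves (4).

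**Step 3: the dual.** Put
$$c_k=\min_{k\le j\le J}\ \min_xf_j(x),\qquad h_k=f_k-c_k\ge0 .$$
By (4), $0\le c_0\le\dots\le c_J=1$ and $1-c_{k_i}\le s(n_i)$. We also have $g=h_0+c_0$, $h_J=0$, and
$$Ph_k=\theta_{k+1}h_k+(1-\theta_{k+1})h_{k+1}+(1-\theta_{k+1})(c_{k+1}-c_k).$$

Let $Y$ be the pure-birth chain on $\{0,\dots,J\}$ that starts at $0$, holds at $k<J$ with probability $\theta_{k+1}$, and is absorbed at $J$. Since $\pi(h_k)=1-c_k$, Lemma 4(b) gives a ladder with at most $J+1$ states and
$$\mathbb P(T>n)=\mathbb E[1-c_{Y_n}].$$
If $\sigma_i$ is the time at which $Y$ hits $k_i$, then for all real $t\ge0$,
$$\mathbb P(T>t)\le s(n_i)+\mathbb P(\sigma_i>t).\tag{5}$$

**Step 4: concentration.** Since $\sigma_0=0$, assume $i\ge1$. The time $\sigma_i$ is a sum of independent geometric variables on $\{1,2,\dots\}$. A short block $l$ contributes $\Delta_l$ variables equal to $1$. A long block $l$ contributes at most $R+M$ variables, each with mean at most $\Delta_l/((1-\eta)R)$. Therefore
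$$\mathbb E\sigma_i\le\frac{1+\eta^2/8}{1-\eta}\,n_i .$$

Put $u=\eta(1-\eta)R/n_i$. A variable $\xi$ of mean $\mu$ from a long block has $\mu u\le\eta$, so
$$\mathbb Ee^{u\xi}=\frac1{1-\mu(1-e^{-u})}\le\frac1{1-\mu u}\le e^{\mu u/(1-\eta)}.$$
The final bound also holds when $\xi\equiv1$. For $\eta\le1/5$ we have $(1+\eta^2/8)/(1-\eta)^2\le1+3\eta$. Markov's inequality now gives
$$\mathbb P\big(\sigma_i>(1+5\eta)n_i\big)\le e^{-2\eta un_i}\le e^{-\eta^2R}\le\delta .$$
Together with (5), this proves the proposition. ∎

### Completion of the proof

*Nonnegative spectrum.* For $j\ge1$ let $n^{(j)}=\min\{n:s(n)\le j\varepsilon/2\}$. Fewer than $2/\varepsilon$ of these times are positive. Apply Proposition 8 to their distinct values, with $\delta=\varepsilon/2$. The resulting ladder has at most $M+2R/\varepsilon$ states, which is of the required order.

Given $n$, choose $j\ge1$ with $s(n)\le j\varepsilon/2\le s(n)+\varepsilon/2$. Then $n^{(j)}\le n$, so
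$$\mathbb P\big(T>(1+\varepsilon)n\big)\le s(n^{(j)})+\varepsilon/2\le s(n)+\varepsilon .$$

*General reversible $P$.* Put $N=\lceil2/\varepsilon\rceil$. If $s(N)=0$, then $w_N=0$, and the family $w_0,\dots,w_{N-1}$ gives a sharp dual by (2).

Otherwise let $\nu'$ have density $w_N/s(N)$. Its separation after $n$ steps of $P$ is $s(N+n)/s(N)$. The matrix $P^2$ is ergodic and reversible with nonnegative spectrum. Take the dual just constructed for $(\nu',P^2)$, with link densities $h_i$ and absorption time $T'$.

Apply Lemma 4(b), for $P$, to the family consisting of $w_0,\dots,w_{N-1}$, the $h_i$, and the $Ph_i$. Use (2), and expand $w_N$ and $P(Ph_i)$ by Lemma 4(a). This at most doubles the number of states and adds $N$. The new dual satisfies
$$\mathbb P(T>n)=s(n)\quad(n<N),\qquad \mathbb P(T>N+t)=s(N)\,\mathbb P(2T'>t)\quad(t\ge0).$$

The required inequality is immediate for $n<N$. For $n\ge N$, put $k=\lceil(n-N)/2\rceil$. Since $\varepsilon N\ge1+\varepsilon$, we have $N+2(1+\varepsilon)k\le(1+\varepsilon)n$. Hence
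$$\mathbb P\big(T>(1+\varepsilon)n\big)\le s(N)\,\mathbb P\big(T'>(1+\varepsilon)k\big)\le s(N+2k)+\varepsilon\le s(n)+\varepsilon .$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Only finite duals need to be considered.

### (a)

Let $E=\{1,2,3\}$, $a=L^{-2}$ and $\kappa=a/2$. Set
$$P(1,2)=P(2,3)=a,\qquad P(2,1)=P(3,2)=a\kappa,$$
with the remaining mass on the diagonal. Take $\nu=(1/L,\,0,\,1-1/L)$. Then $\pi=(\kappa^2,\kappa,1)/Z$ with $1<Z<1.04$. A lazy birth–death kernel preserves nonincreasing functions, which on a total order is hypothesis (ii).

Write $\nu_n=\nu P^n$. Since $g_n\le\max g=g(1)$, we have $\nu_n(1)\le1/L$. Bounding the inflow to state $2$ gives $\nu_n(2)\le na(1/L+\kappa)$, and hence $g_n(2)\le3n/L$.

Counting paths with no jump, or with the single jump $1\to2$, gives for $n\le L$
$$\nu_n(1)\ge\frac3{4L},\qquad \nu_n(3)\ge1-\frac2L,\qquad \nu_L(2)\ge a(1-2a)^{L-1}\ge\kappa .$$
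Together with $\pi(g_L)=1$, these bounds yield
$$g_L(1)>3\ge g_L(2)\ge1\ge g_L(3)\ge1-2/L .$$
So $s(L)\le2/L$, and by monotonicity $w_n(3)=0$ for all $n\ge L$. For $n<L/6$, however, $g_n(2)<1/2\le g_n(3)$, so $w_n(3)>0$.

Take a sharp dual and the largest integer $n<L/6$. By (1), there is a path $i_0,\dots,i_n$ in $S$ of positive probability with $h_{i_n}(3)>0$. Its states are distinct, since repeating a loop would make $w_k(3)>0$ for arbitrarily large $k$. Hence $|S|\ge n+1\ge L/6$.

For the last assertion, we first show that $\pi,\nu,\nu P$ are linearly independent. Otherwise $\nu P-\nu=c(\nu-\pi)$ for some $c$. The first coordinate gives $|c|\le2a$, while the second gives $|c|\ge2/L>2a$.

So a dual with at most three states has exactly three, and $\Lambda$ is invertible. Then $\operatorname{tr}P^*=\operatorname{tr}P\ge3-4a$, which forces $P^*(i,\infty)\le4a$ for every $i\in S$. Since $s(0)=1$, we have $\mathbb P(T=0)=0$. Therefore $\mathbb P(T\le n)\le4an$.

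### (b)

Let $E=\{\hat0\}\cup W\cup\{\hat1\}$, where $W$ is an antichain of size $M-2$ lying between $\hat0$ and $\hat1$. On functions modulo constants, use the coordinates
$$t=\frac{f(\hat0)-f(\hat1)}2,\qquad y_x=f(x)-\frac{f(\hat0)+f(\hat1)}2\quad(x\in W).$$
The nonincreasing functions form the cone $\mathcal M=\{|y_x|\le t\text{ for all }x\in W\}$. Its extreme rays are given by the sign patterns $y\in\{-t,t\}^W$.

Partition $W$ into groups whose sizes have least common multiple $G(M-2)$. Let $A$ fix $t$ and act on a group of size $p$ by
$$(y_1,\dots,y_p)\mapsto(-y_p,y_1,\dots,y_{p-1}).$$
Let $\pi$ be uniform, and regard $A$ as a map on functions of mean zero. Define
$$Kf=\pi(f)+\kappa A\big(f-\pi(f)\big),$$
with $\kappa>0$ so small that all entries of $K$ are positive. Then $K$ is doubly stochastic and preserves $\mathcal M$, so it is stochastically monotone. Take $P=K^{\mathsf T}$ and $\nu=\delta_{\hat0}$. Then (i) holds.

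The function $g$ has $y_x=-t$ for all $x$. Each $w_n$ therefore spans an extreme ray of $\mathcal M$, and $w_n(\hat1)=0$. On a group of size $p$, the sign pattern has period exactly $2p$. So the $w_n$ span $2G(M-2)$ distinct extreme rays.

Take a sharp dual. By (1), $h_i(\hat1)=0$ for all $i\in S$. In particular, $h_i$ is not constant. By Lemma 4(a),
$$K^nh_i-(K^nh_i)(\hat1)=\sum_j(Q^n)_{ij}h_j\ge0 .$$
Evaluate this at a point $x$ in a group of size $p$, for $n=0$ and $n=p$. We obtain $t\pm y_x\ge0$ for the coordinates of $h_i$. Hence every $h_i$ lies in $\mathcal M$.

By (1) and extremality, each of the $2G(M-2)$ rays contains some $h_i$. This proves (b).

### (c)

Partition $E$ into $k$ directed cycles whose lengths have least common multiple $d=G(M)$. Let $\pi$ give mass $1/k$ to each cycle, uniformly within it. Put
$$a=\frac1{200kd},\qquad n_0=\lceil a^{-1}\log L\rceil,\qquad n_1=Ln_0,\qquad b=\frac1{8n_1}\le a .$$
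At each step, the chain resamples uniformly in its current cycle with probability $a$, resamples from $\pi$ with probability $b$, and otherwise advances one place along its cycle.

Let $D_0$ contain one point of each cycle, and let $D_n$ be $D_0$ advanced $n$ places. Let $\nu$ be uniform on $D_0$. Then
$$\nu P^n=(1-a-b)^n\operatorname{Unif}(D_n)+\big(1-(1-a-b)^n\big)\pi ,$$
so $s(n_0)\le1/L$.

Take a dual with $\mathbb P(T\le n_1)\ge1/2$. Call $i\in S\cup\{\infty\}$ *good* if $\mathbb P_i(T\le n_1)\ge1/4$. For a good $i$ and any cycle $O$,
$$\frac1{4k}\le\big((P^*)^{n_1}\Lambda\big)(i,O)=(\Lambda P^{n_1})(i,O)\le\Lambda(i,O)+\frac{bn_1}k .$$
Hence
$$\Lambda(i,O)\ge\frac1{8k}.\tag{6}$$

Fix $0\le n<d$. By the Markov property,
$$\tfrac12\le\mathbb P(T\le n+n_1)\le\mathbb P(X_n^*\text{ is good})+\tfrac14 .$$
Also,
$$\mathbb E\,\Lambda(X_n^*,D_n^c)=\nu P^n(D_n^c)\le2ad=\frac1{100k}.$$
So there is a good state $i_n$ with $\Lambda(i_n,D_n^c)\le1/(25k)$.

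If $0\le n<n'<d$, then $D_n$ and $D_{n'}$ differ on some cycle $O$, and $O\subseteq D_n^c\cup D_{n'}^c$. If $i_n=i_{n'}$, this gives $\Lambda(i_n,O)\le2/(25k)$, contradicting (6). The states $i_0,\dots,i_{d-1}$ are therefore distinct. ∎
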